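# Singular traces and compact operators: uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract:** Albeverio, Guido, Ponosov and Scarlatti proved that some positive singular trace is finite and non-zero on a positive compact operator $T$ exactly when $T$ is generalized eccentric. We show that the same condition yields uniqueness: $T$ then lies in an ideal which carries only one positive trace up to a scalar, and this trace is singular and non-zero on $T$. We also determine the operators for which uniqueness can be achieved among all singular traces, positive or not. Finally, every cardinal up to the continuum is shown to be the codimension of the commutator space of an ideal, which disproves a conjecture of Kaftal and Weiss.

## Section 1. Introduction

The first non-trivial traces vanishing on the finite rank operators were found by Dixmier [D]. Varga [V] characterized the operators outside the trace class on which such a trace can be finite and non-zero. Albeverio, Guido, Ponosov and Scarlatti [AGPS] settled the question for all compact operators, the answer being the class of generalized eccentric operators.

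Existence has since been studied in much greater generality. Dykema, Figiel, Weiss and Wodzicki [DFWW] described the commutator space $[\mathcal J,B(H)]$ of any ideal $\mathcal J$. Sukochev and Zanin [SZ] characterized the symmetrically normed ideals carrying a positive singular trace, and Guido and Isola [GI] showed that every compact operator is in the domain of such a trace. Pietsch [P1], [P2] identified all traces with shift invariant functionals.

The known results on the *number* of traces point away from uniqueness. Kaftal and Weiss [KW] conjectured that $\dim\mathcal J/[\mathcal J,B(H)]$ is always zero, one or infinite. In its detailed form, their conjecture says that an ideal with a non-zero singular trace has infinitely many independent ones. They proved it for large classes of ideals, including all principal ideals. This leaves three questions, the first two for a given singularly traceable $T$.

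(i) Can the domain be chosen so that a singular trace normalized on $T$ is, up to a scalar, its only positive trace?

(ii) Can it be chosen so that this is its only singular trace, positive or not?

(iii) Which values does $\dim\mathcal J/[\mathcal J,B(H)]$ take?

We answer all three. The answer to (i) is always yes (Theorem 2.7). This strengthens the main theorem of [AGPS] with no additional hypothesis, and to our knowledge it is new even for $T=\operatorname{diag}(1/n)$. The domain obtained is also maximal; the existence of maximal domains was raised in the introduction of [AGPS]. The answer to (ii) is yes precisely under an explicit stronger condition on the singular values (Theorem 3.4). The answer to (iii) is every cardinal $\kappa\le\mathfrak c=2^{\aleph_0}$ (Theorem 4.1).

Section 2 treats positive traces. It combines the traces of [AGPS] with an adaptation of Kunen's construction of weak P-points [K], and uses no axiom beyond ZFC. Section 3 treats arbitrary singular traces through Pietsch's correspondence. Section 4 contains the counterexamples to the Kaftal–Weiss conjecture. They can be taken $p$-Banach for any $p<1$, but not Banach.

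The ideal of Section 2 is built by transfinite recursion. We do not know whether it can be replaced by a quasi-Banach ideal.

## Section 2. Generalized eccentric operators and uniqueness of positive traces

Let $H$ be a separable infinite dimensional complex Hilbert space. An *ideal* is a non-zero proper two-sided ideal of $B(H)$, and $\mathcal I(T)$ is the ideal generated by $T$. A *trace* on $\mathcal J$ is a linear functional with $\tau(AX)=\tau(XA)$ for $A\in\mathcal J$, $X\in B(H)$. It is *singular* if it vanishes on the finite rank operators. The traces of [AGPS] correspond to our positive traces, extended by $+\infty$.

Write $\mu(A)=(\mu_n(A))_{n\ge1}$ for the singular values and $\sigma_n(A)$ for their partial sums. Put $S_n(A)=\sigma_n(A)$ if $A\notin L^1(H)$, and $S_n(A)=\sigma_n(A)-\operatorname{tr}|A|$ otherwise. A compact operator $T$ of infinite rank is *generalized eccentric* if $1$ is a limit point of $S_{2n}(T)/S_n(T)$.

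**2.1 Theorem** ([AGPS, Theorems 2.10 and 2.11]). *There is a positive singular trace on $\mathcal I(T)$ with $\tau(|T|)=1$ if and only if $T$ is generalized eccentric. In that case there is an infinite set $M\subset\mathbb N$ such that, for each free ultrafilter $\mathcal U$ containing $M$, the formula $\tau(A)=\lim_{\mathcal U}S_n(A)/S_n(T)$, $A\ge0$, defines such a trace.*

We identify sequences with diagonal operators, and use three elementary facts about a positive trace $\psi$ on $\mathcal J$.

- If $A,B\in\mathcal J^+$ and $\mu(A)\le\mu(B)$, then $\psi(A)\le\psi(B)$, since $A=XBX^*$ with $\|X\|\le1$.
- If $\psi$ is singular, $a\in\mathcal J^+$ is a sequence and $0\le c=o(a)$, then $\psi(c)=0$.
- If $\mathcal J\not\subset L^1(H)$, then $\psi$ is singular. Indeed $\psi=\lambda\operatorname{tr}$ on finite rank operators, and then $\psi\ge\lambda\operatorname{tr}$ on $\mathcal J^+$.

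Fix a generalized eccentric $T\ge0$. Let $t=\mu(T)$, and let $t^{(q)}$ be $t$ with each term repeated $q$ times. Then $A\in\mathcal I(T)$ if and only if $\mu(A)\le q\,t^{(q)}$ for some $q$. Hence the set $\mathcal K$ of positive singular traces on $\mathcal I(T)$ with $\tau(T)=1$ is convex and compact for pointwise convergence. For $\tau\in\mathcal K$ and compact $A\ge0$ define
$$\tilde\tau(A)=\sup\{\tau(C):C\in\mathcal I(T)^+,\ \mu(C)\le\mu(A)\}=\sup_q\tau\big(\min(\mu(A),q\,t^{(q)})\big).\tag{2.1}$$
It suffices here to take $C\le A$ diagonal in a given eigenbasis of $A$. By the second expression, $\tau\mapsto\tilde\tau(A)\in[0,\infty]$ is affine and lower semicontinuous.

**2.2 Lemma.** *The set $\mathcal J_\tau$ of compact $A$ with $\tilde\tau(|A|)<\infty$ is an ideal, on which $\tilde\tau$ defines a positive singular trace extending $\tau$. Moreover $\mathcal J_\tau\not\subset L^1(H)$.*

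*Proof.* Clearly $\tilde\tau$ extends $\tau$, depends only on singular values, and is homogeneous and superadditive. Let $C\in\mathcal I(T)$ and $0\le C\le A+B$, with $A,B\geq 0$. Then $C=X(A+B)X^*$ with $\|X\|\le1$. Both $XAX^*$ and $XBX^*$ are dominated by $C$, so they lie in $\mathcal I(T)$, and $\tau(C)\le\tilde\tau(A)+\tilde\tau(B)$. Thus $\tilde\tau$ is a tracial weight and $\mathcal J_\tau$ is its domain.

Choose integers $N_{l+1}\ge2N_l$ growing so fast that the sets $Q_l=\{i\le2N_l:t_i\le l/N_l\}$ are disjoint. Put $Q_\Lambda=\bigcup_{l\in\Lambda}Q_l$. In an uncountable almost disjoint family of infinite sets $\Lambda\subset\mathbb N$, only countably many can have $\tau(t1_{Q_\Lambda})>0$. Fix one with $\tau(t1_{Q_\Lambda})=0$.

Let $b$ be the non-increasing sequence in which $1/N_l$ occurs $N_l$ times for each $l\in\Lambda$. It is not summable. If $b_i=1/N_l$, then $i\le2N_l$, so either $\lceil i/q\rceil\in Q_l$ or $b_i<t^{(q)}_i/l$. Hence $\tau(\min(b,q\,t^{(q)}))=0$ for all $q$, and $b\in\mathcal J_\tau$. $\square$

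We next localize traces in the spectrum of $T$. Given intervals $W_k=[u_k,v_k]$ and $\Lambda\subset\mathbb N$, let $t_\Lambda$ be obtained from $t$ by setting to zero the entries outside $\bigcup_{k\in\Lambda}W_k$. Put
$$\mathcal K(\Lambda)=\{\tau\in\mathcal K:\tau(t-t_\Lambda)=0\}.$$
This is a closed face of $\mathcal K$, and it increases with $\Lambda$.

**2.3 Lemma.** *One can choose $0<u_k\le v_k$, with $v_1=1$ and $v_{k+1}=u_k/(k+1)^4$, so that $\mathcal K(\Lambda)\ne\emptyset$ for every infinite $\Lambda$.*

*Proof.* Given $v_k$, choose $n_k\in M$ with $n_k>n_{k-1}$ and $t_{n_k}\le v_k$.

If $T\notin L^1(H)$, take $n_k$ so large that $\sum_{t_i>v_k}t_i\le\sigma_{n_k}(t)/k$, and put $u_k=t_{n_k}$. Then $\sigma_{n_k}(t_\Lambda)\ge(1-1/k)\sigma_{n_k}(t)$ for $k\in\Lambda$.

If $T\in L^1(H)$, take $u_k$ so small that $\sum_{t_i<u_k}t_i\le|S_{n_k}(t)|/k$. For $k\in\Lambda$, the sequence $t-t_\Lambda$ has fewer than $n_k$ entries above $v_k$ and none in $W_k$. Hence $|S_{n_k}(t-t_\Lambda)|\le|S_{n_k}(t)|/k$.

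In both cases, apply Theorem 2.1 with a free ultrafilter containing $\{n_k:k\in\Lambda\}$. $\square$

Fix these intervals. Put $W'_k=[u_k/k,kv_k]$, $e_0=\infty$ and $e_k=u_k/(k+1)^3$. Then
$$kv_k\le e_{k-1},\qquad l\,e_{l-1}<u_k/k\quad(l>k).\tag{2.2}$$
For a strictly positive null sequence $a$, define $k(i)$ by $e_{k(i)}<a_i\le e_{k(i)-1}$, so that $k(i)\to\infty$. Call a sequence $f\ge1$ *tame* for $a$ if $f_i\le k(i)$ for all large $i$. In that case $fa$ is a null sequence.

**2.4 Lemma.** *Let $f,g$ be tame for $a$, with $f_i\le g_i$ for all large $i$ such that $k(i)\in\Lambda$. Then $\tilde\tau(fa)\le\tilde\tau(ga)$ for all $\tau\in\mathcal K(\Lambda)$.*

*Proof.* We first show that, for a sequence $c\in\mathcal I(T)^+$, the entries outside $\bigcup_{k\in\Lambda}W'_k$ contribute nothing to $\tau(c)$. After rearranging, assume $c\le q\,t^{(q)}$. The indices with $t^{(q)}_i\notin\bigcup_{k\in\Lambda}W_k$ contribute nothing, by the definition of $\mathcal K(\Lambda)$. If $t^{(q)}_i\in W_k$, $k\ge q$ and $c_i\notin W'_k$, then $c_i\le kv_k$ forces $c_i<u_k/k\le t_i^{(q)}/k$. The remaining part is therefore $o(t^{(q)})$ and has trace zero.

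Changing finitely many entries, we may suppose that the hypotheses on $f,g$ hold for all $i$. It is now enough to prove $c\le ga$ whenever $0\le c\le fa$ and all non-zero entries of $c$ lie in $\bigcup_{k\in\Lambda}W'_k$. Let $c_i\in W'_k$ with $k\in\Lambda$.

- If $k(i)>k$, then $c_i\le k(i)e_{k(i)-1}<u_k/k$ by (2.2), which is impossible.
- If $k(i)<k$, then $c_i\le e_{k-1}<a_i\le g_ia_i$.
- If $k(i)=k$, then $c_i\le f_ia_i\le g_ia_i$. $\square$

The next lemma is a form of Kunen's independent linked family [K]; the construction follows the one of Simon presented in [vM]. Let $\Omega=\{0,1\}^{\mathbb N}$. A *condition* $s$ assigns to each $\alpha$ in a finite set $\operatorname{dom}s\subset\Omega$ an integer $n_\alpha\ge1$ and a set $\Gamma_\alpha\subset\Omega$ with $|\Gamma_\alpha|\le n_\alpha$.

**2.5 Lemma.** *There are functions $r_{\alpha\beta}:\mathbb N\to\mathbb N$, $\alpha,\beta\in\Omega$, such that:*

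*(i) for every $\alpha$, $n$ and distinct $\beta_0,\dots,\beta_n$, the set $\bigcap_l\{r_{\alpha\beta_l}\le n\}$ is finite;*

*(ii) for every condition $s$, the set $[s]=\bigcap_{\alpha\in\operatorname{dom}s}\bigcap_{\beta\in\Gamma_\alpha}\{r_{\alpha\beta}=n_\alpha\}$ is infinite.*

*Proof.* Identify $\mathbb N$ with the set of pairs $(q,h)$, where $q\ge1$ and $h$ assigns to each $u\in\{0,1\}^q$ an integer $1\le n_u\le q$ and a set $\Gamma_u\subset\{0,1\}^q$ with $|\Gamma_u|\le n_u$. Each $q$ occurs in finitely many pairs. With $u=\alpha|_q$, put $r_{\alpha\beta}(q,h)=n_u$ if $\beta|_q\in\Gamma_u$, and $r_{\alpha\beta}(q,h)=q$ otherwise.

The set in (i) contains no pair for which $q>n$ and the $\beta_l|_q$ are distinct. The set in (ii) contains a pair $(q,h)$ for every large $q$. $\square$

A *chain* $\xi$ consists of a strictly positive null sequence $a$ and bounded sequences $1\le f^1\le f^2\le\cdots$. For such a chain put
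$$F_\xi(\tau)=\sup_j\tilde\tau(f^ja),\qquad a^{\alpha\beta}_i=\min\big(f_i^{\,r_{\alpha\beta}(k(i))},k(i)\big)\,a_i .$$
The function $F_\xi$ is affine and lower semicontinuous on $\mathcal K$. By Lemma 2.4,
$$\tilde\tau(a^{\alpha\beta})\ge\tilde\tau(f^ja)\ \text{ on }\mathcal K(\{r_{\alpha\beta}\ge j\}),\qquad\tilde\tau(a^{\alpha\beta})=\tilde\tau(f^ja)\ \text{ on }\mathcal K(\{r_{\alpha\beta}=j\}).\tag{2.3}$$

**2.6 Proposition.** *There is an extreme point $\tau$ of $\mathcal K$ such that, for every chain $\xi$, some $\alpha\in\Omega$ satisfies*
$$\tilde\tau(a^{\alpha\beta})\le F_\xi(\tau)\qquad\text{for all }\beta\in\Omega.\tag{2.4}$$

*Proof.* Call a closed face $\mathcal F$ of $\mathcal K$ *free over* $R\subset\Omega$ if it meets $\mathcal K([s])$ for every condition $s$ with domain in $R$. By Lemmas 2.3 and 2.5, $\mathcal K$ is free over $\Omega$.

Let $\mathcal F$ be free over an uncountable $R$, and let $\xi$ be a chain. We shall find $\alpha$ and a closed face $\mathcal F'\subset\mathcal F$ on which (2.4) holds, and which is free over $R$ minus a countable set.

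For a condition $s$ with domain in $R$, let $m(s)\in[0,\infty]$ be the minimum of $F_\xi$ on $\mathcal F\cap\mathcal K([s])$. It can only increase when $s$ is extended. Choose such conditions $s_1\subset s_2\subset\cdots$ with
$$\arctan m(s_{j+1})\ge\sup_{s\supset s_j}\arctan m(s)-1/j .$$
Put $m=\lim_j m(s_j)$ and $R_1=R\setminus\bigcup_j\operatorname{dom}s_j$. If $s$ has domain in $R_1$, then $m(s_j\cup s)$ increases with $j$, and its arctangent is at most $\arctan m+1/j$. Hence $m(s_j\cup s)\le m$ for all $j$. By compactness, the set
$$\mathcal F_1=\mathcal F\cap\bigcap_j\mathcal K([s_j])\cap\{F_\xi\le m\}$$
meets $\mathcal K([s])$. Since $F_\xi\ge m$ on $\mathcal F\cap\bigcap_j\mathcal K([s_j])$, the set $\mathcal F_1$ is a closed face on which $F_\xi=m$. It is free over $R_1$.

Pick $\alpha\in R_1$. Let $\mathcal F'$ consist of the $\tau\in\mathcal F_1$ such that
$$\tau\in\mathcal K(\{r_{\alpha\beta}\ge j\})\ \text{ for all }\beta,j,\qquad\tilde\tau(a^{\alpha\beta})\le m\ \text{ for all }\beta.\tag{2.5}$$
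By (2.3), the first group of requirements implies $\tilde\tau(a^{\alpha\beta})\ge m$. So $\mathcal F'$ is a closed face, and (2.4) holds on it.

Let $s$ have domain in $R_1\setminus\{\alpha\}$. Consider finitely many of the requirements (2.5), say those with $\beta\in\Gamma$ and $j\le j_0$. Take $n\ge\max(j_0,|\Gamma|)$ and extend $s$ to $s'$ by $\alpha\mapsto(n,\Gamma)$. By (2.3), every point of the non-empty set $\mathcal F_1\cap\mathcal K([s'])$ meets these requirements. By compactness, $\mathcal F'$ is free over $R_1\setminus\{\alpha\}$.

There are $\mathfrak c$ chains. Enumerate them by the ordinals below $\mathfrak c$ and apply this step to each in turn. At limit ordinals, intersect the faces and the sets $R$; freeness is preserved by compactness. Before each step fewer than $\mathfrak c$ points of $\Omega$ have been removed, so the recursion continues. The intersection of all the faces is a non-empty closed face. By the Krein–Milman theorem it contains an extreme point of $\mathcal K$. $\square$

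We come to the main result of the paper.

**2.7 Theorem.** *For a compact operator $T$ the following are equivalent:*

*(a) $T$ is generalized eccentric.*

*(b) There are an ideal $\mathcal J\ni T$ and a positive singular trace on $\mathcal J$, equal to $1$ on $|T|$, of which every positive trace on $\mathcal J$ is a multiple.*

*Moreover, $\mathcal J$ can be chosen so that every positive trace on a strictly larger ideal vanishes on $\mathcal J$.*

*Proof.* Theorem 2.1 gives (b)$\Rightarrow$(a). Assume (a) and, without loss, $T\ge0$. Take $\tau$ from Proposition 2.6 and put $\mathcal J=\mathcal J_\tau$. Let $\psi$ be a positive trace on $\mathcal J$. It is singular by Lemma 2.2.

We claim that for each strictly positive sequence $a\in\mathcal J$ there is $C_a<\infty$ with
$$\psi(ga)\le C_a\,\tilde\tau(ga)\qquad\text{for all bounded sequences }g\ge0.\tag{2.6}$$
Otherwise there are bounded $g^j\ge0$ with $\psi(g^ja)=1$ and $\tilde\tau(g^ja)\le2^{-j}$. The chain $\xi$ given by $a$ and $f^j=1+g^1+\dots+g^j$ has $F_\xi(\tau)<\infty$. So for some $\alpha$ all the sequences $a^{\alpha\beta}$ belong to $\mathcal J$.

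The formula $\nu(\Lambda)=\psi(a1_{\{i:\,k(i)\in\Lambda\}})$ defines a finite, finitely additive measure on $\mathbb N$ which vanishes on finite sets. Lemma 2.5(i) gives
$$\sum_{\beta}\nu\{r_{\alpha\beta}\le n\}\le n\,\nu(\mathbb N)\qquad(n\ge1).$$
As $\Omega$ is uncountable, some $\beta$ has $\nu\{r_{\alpha\beta}\le n\}=0$ for all $n$. Apart from finitely many entries,
$$f^ja\le a^{\alpha\beta}+\|f^j\|_\infty\,a\,1_{\{i:\,r_{\alpha\beta}(k(i))<j\}}.$$
Hence $j\le\psi(f^ja)\le\psi(a^{\alpha\beta})<\infty$ for all $j$. This contradiction proves (2.6).

A sequence $0\le c\le q\,t^{(q)}$ splits, by residues modulo $q$, into $q$ sequences, each having the singular values of some $gt$ with $g$ bounded. So (2.6) gives $\psi\le C_t\tau$ on $\mathcal I(T)^+$. Since $\tau$ is extreme in $\mathcal K$, we get $\psi=\lambda\tau$ on $\mathcal I(T)$ for some $\lambda\ge0$.

Now let $a\in\mathcal J$ be a strictly positive sequence, and let $c\in\mathcal I(T)$ be a sequence with $0\le c\le a$. By (2.6),
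$$|\psi(a)-\lambda\tilde\tau(a)|=|\psi(a-c)-\lambda\tilde\tau(a-c)|\le(C_a+\lambda)\big(\tilde\tau(a)-\tau(c)\big).$$
By (2.1), the right side can be made arbitrarily small. Taking $a=\mu(A)$ for $A\in\mathcal J^+$ of infinite rank, we conclude that $\psi=\lambda\tilde\tau$ on $\mathcal J$.

Finally, let $\psi$ be a positive trace on an ideal $\mathcal J'\supsetneq\mathcal J$, and let $0\le A\in\mathcal J'\setminus\mathcal J$. Then $\psi=\lambda\tilde\tau$ on $\mathcal J$, and $\lambda\tau(C)\le\psi(A)$ for every $C$ in (2.1). As $\tilde\tau(A)=\infty$, we have $\lambda=0$. $\square$

## Section 3. Shift invariant functionals and uniqueness among all singular traces

From now on sequences are real, indexed by $n\ge0$ and extended by zero to $n<0$, unless they are said to be on $\mathbb Z$. Put $(S_\pm y)_n=y_{n\mp1}$ for $n\ge 0$, and let $c_{00}$ be the space of finitely supported sequences. Let $Dy$ be the diagonal operator with entry $2^{-n}y_n$ in the positions $2^n\le i<2^{n+1}$. For compact $A$ put
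$$x_n(A)=\sum_{2^n\le i<2^{n+1}}\mu_i(A).$$

Call a sequence $z$ *admissible* if $2^{-n}z_n$ is non-increasing and tends to $0$. Call a non-zero linear space $E$ of sequences *admissible* if it is solid, invariant under $S_\pm$, and each of its elements is dominated in modulus by an admissible element of $E$. (Solid means that $|y'|\le|y|$ and $y\in E$ imply $y'\in E$.) Up to the factor $2^n$, these are Pietsch's shift-monotone sequence ideals.

**3.1 Theorem** ([P1], [P2]). *The map $\mathcal J\mapsto E=\{y:Dy\in\mathcal J\}$ is a bijection from ideals onto admissible spaces, and $A\in\mathcal J$ if and only if $x(A)\in E$. The map $\tau\mapsto\tau\circ D$ is a linear bijection from the traces on $\mathcal J$ onto the $S_+$-invariant real-linear maps $E\to\mathbb C$. Moreover $\tau(A)=\tau(Dx(A))$ for $A\in\mathcal J^+$.*

Thus positive traces correspond to positive functionals, and
$$\dim_{\mathbb C}\mathcal J/[\mathcal J,B(H)]=\dim_{\mathbb R}E/(1-S_+)E.$$
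Singular traces correspond to functionals vanishing on $E_0=(1-S_+)E+c_{00}$. Note that $y\in E_0$ if and only if there is $Y\in E$ with $Y_n-Y_{n-1}=y_n$ for all $n\ge1$.

**3.2 Definition.** Let $T$ be compact of infinite rank and $x=x(T)$. Put $\varepsilon=1$ if $T\notin L^1(H)$ and $\varepsilon=-1$ otherwise. We call $T$ *sharply eccentric* if there are integers $n_k\to\infty$ such that, for every $p\in\mathbb N$,
$$\sup_k\sum_{m\ge0}m^p\,\frac{x_{n_k-\varepsilon m}}{x_{n_k}}<\infty,\qquad\sup_{m\ge0}\,m^p\limsup_k\frac{x_{n_k+\varepsilon m}}{x_{n_k}}<\infty.\tag{3.1}$$

For instance, let $\mu_i(T)=2^{-\gamma k^2}$ for $2^{(k-1)^2}\le i<2^{k^2}$. Then (3.1) holds with $n_k=k^2-1$, both for $\gamma=1/2$ (not trace class) and for $\gamma=2$ (trace class). It fails whenever $x_{n+1}/x_n\to1$, in particular for $\mu_i(T)=1/i$.

For $\varepsilon=\pm1$, define a summation operator, on one-sided sequences and on sequences on $\mathbb Z$, by
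$$(Vy)_n=\sum_{m\ge0}y_{n-\varepsilon m}.$$
Put also $\hat y_n=\sup_{l\ge0}2^{-l}|y_{n+l}|$. The following construction will be used again in Section 4.

**3.3 Lemma.** *Let $B$ be an admissible space on which $V$ converges absolutely, with $VB\subset B$. Let $w$ be a strictly positive sequence, and let $\mathcal U_i$, $i\in I$, be free ultrafilters such that, for $y\in B$, the limits*
$$\pi_iy(m)=\lim_{n\to\mathcal U_i}y_{n+m}/w_n\qquad(m\in\mathbb Z)$$
*are finite and are $o(2^m)$ as $m\to+\infty$. Let $G\subset\ell^1(\mathbb Z)$ be a solid translation invariant subspace such that $\hat a\in G$ for $a\in G$, and $Va\in G$ for $a\in G$ with sum zero. Then*
$$E=\{y\in B:\ \pi_iy\in G\text{ for all }i,\ \ \pi_iy=0\text{ for all but finitely many }i\}$$
*is admissible. The functionals $\varphi_i(y)=\sum_m\pi_iy(m)$ on $E$ are positive and vanish on $E_0$. If $y\in E$ and all $\varphi_i(y)$ vanish, then $Vy\in E$.*

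*Proof.* Clearly $E$ is solid, shift invariant and contains $c_{00}$, and the $\varphi_i$ are positive and vanish on $E_0$.

Let $y\in E$ and $|y|\le z$ with $z\in B$ admissible. Then $\hat y$ is admissible and $|y|\le\hat y\le z$. For each $L$,
$$\hat y_n\le\max\Big(\max_{0\le l<L}2^{-l}|y_{n+l}|,\ 2^{-L}z_{n+L}\Big).$$
Applying $\pi_i$ and letting $L\to\infty$ gives $\pi_i\hat y\le\widehat{\pi_iy}$. Hence $\hat y\in E$, and $E$ is admissible.

For $y\in B$ we have $\pi_iVy(m)-\pi_iVy(m-\varepsilon)=\pi_iy(m)$. Also
$$\sum_{l\ge0}|\pi_iVy(-\varepsilon l)|\le\pi_iV^2|y|(0)<\infty,$$
so $\pi_iVy(m)\to0$ as $\varepsilon m\to-\infty$. Therefore $\pi_iVy=V\pi_iy$, which gives the last assertion. $\square$

**3.4 Theorem.** *For a compact operator $T$ the following are equivalent:*

*(a) $T$ is sharply eccentric.*

*(b) There are an ideal $\mathcal J\ni T$ and a singular trace $\tau$ on $\mathcal J$, with $\tau(|T|)=1$, of which every singular trace on $\mathcal J$ is a multiple.*

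*A trace $\tau$ as in (b) is automatically positive.*

*Proof.* (a)$\Rightarrow$(b). By the first part of (3.1), each $V^px$ is finite and $\sup_k(V^px)_{n_k}/x_{n_k}<\infty$. Let
$$B=\{y:\ |y_n|\le C(V^px)_{\max(n-l,0)}\text{ for some }C,l,p\ge1\text{ and all }n\}.$$
This space is solid and invariant under $S_\pm$ and $V$. It is also admissible. Indeed, for $\varepsilon=-1$ the displayed majorants are non-increasing. For $\varepsilon=1$, if $z$ is admissible then so is $Vz+z_0$, which lies between $Vz$ and $2Vz$.

Take $w=x$ and a single free ultrafilter containing $\{n_k\}$. Let $G$ be the space of sequences on $\mathbb Z$ decreasing faster than every power of $|m|$; it has the required properties. By (3.1), $\pi x\in G$. Each $\pi V^px$ is finite at $0$ and has $\pi V^{p-1}x$ as its sequence of differences. By induction, it is finite and polynomially bounded.

Lemma 3.3 therefore gives an admissible $E\ni x$ and a functional $\varphi$ with $\varphi(x)\ge1$. If $\varphi(y)=0$ then $Vy\in E$, so $y\in E_0$. Thus $\ker\varphi=E_0$, and (b) follows from Theorem 3.1.

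(b)$\Rightarrow$(a). Let $E$ correspond to $\mathcal J$. The operator $T$ has infinite rank, and $E=E_0\oplus\mathbb Rx$. Put $X=Vx$. Since $x\notin E_0$, we have $X\notin E$. If $g$ is Lipschitz on $[0,\infty)$ and $g(0)=0$, then $g(X)=Vy$ for some $y$ with $|y|\le\operatorname{Lip}(g)\,x$.

*Step 1: $V$ is defined on $E$, and $VE=E\oplus\mathbb RX$.*

Let $\varepsilon=1$. The description of $E_0$ gives $VE\subset E+\mathbb R1+\mathbb RX$. In particular $\min(X,\sqrt X)=e+c_0+c_1X$ with $e\in E$. Since $X_n\to\infty$ and $X\notin E$, solidity forces $c_1=0$. Then $e_n\to\infty$, so $1\in E$.

Let $\varepsilon=-1$. Then $X$ is bounded, so $1\notin E$. Suppose $0\le y\in E$ has unbounded partial sums $Y$. Every non-trivial linear combination of $Y$ and $\min(Y,\sqrt Y)$ tends to $\pm\infty$, so it is not in $E+\mathbb R1$. The difference sequences of these two would thus be elements of $E$ independent modulo $E_0$, which is impossible. Hence $E\subset\ell^1$, and the description of $E_0$ gives $VE_0\subset E$.

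In both cases $VE\subset E+\mathbb RX$, and the reverse inclusion is clear.

*Step 2: an ultrafilter.*

Call a set $N$ of indices *null* if $X1_N\in E$. Null sets form a proper ideal of sets containing the finite ones. Choose an ultrafilter $\mathcal W$ containing no null set. For $e\in E$ and $\delta>0$ the set $\{|e|\ge\delta X\}$ is null. By Step 1,
$$\chi(Y)=\lim_{\mathcal W}Y_n/X_n\ \text{ is finite on }VE,\qquad\ker\chi=E.\tag{3.2}$$
The positive functional $\chi\circ V$ vanishes on $E_0$ and equals $1$ at $x$. So it is $\tau\circ D$, and $\tau$ is positive.

Multiplying $T$ by a positive constant, we may assume that $\log_2X_n\to1/2$ in $\mathbb R/\mathbb Z$ along $\mathcal W$. Write $j\preceq n$ for $\varepsilon j\le\varepsilon n$; the sequence $X$ is strictly increasing for this order. The sets
$$I_k=\{n:2^k\le X_n<2^{k+1}\}\qquad(k\in\mathbb Z)$$
are finite intervals. When $I_k\ne\emptyset$, let $\theta_k$ be its $\preceq$-first point. Let $\mathcal U$ be the image of $\mathcal W$ under $n\mapsto\lfloor\log_2X_n\rfloor$. It is a free ultrafilter. Define
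$$\Pi y(m)=\lim_{k\to\mathcal U}2^{-k}y_{\theta_k+\varepsilon m}\qquad(m\in\mathbb Z).$$

For $0\le y\in E$, $n\in I_k$ and $L\ge0$,
$$\sum_{|m|\le L}y_{\theta_k+\varepsilon m}\le(Vy)_{\theta_k+\varepsilon L}\le(Vy)_n+\sum_{m=1}^Ly_{n+\varepsilon m}.$$
The last sum, as a function of $n$, belongs to $E$. Dividing by $2^k$ and using (3.2), we obtain
$$\Pi E\subset\ell^1(\mathbb Z),\qquad1\le\Pi X(m)\le\sqrt2\quad(m\ge0).\tag{3.3}$$

*Step 3: $\Pi x\ne0$.*

For $K\in\mathcal U$, let $g_K(s)=s$ outside $\bigcup_{k\in K}(2^k,2^{k+1})$. For $k\in K$ put $g_K(2^{k+1/2})=0$, and interpolate linearly. Then $g_K\ge0$ is $4$-Lipschitz and $\chi(g_K(X))=0$, so $g_K(X)\in E$. In particular,
$$N_K=\bigcup_{k\notin K}I_k\ \text{ is null for every }K\in\mathcal U.\tag{3.4}$$

Since $0\le X_{\theta_k}-2^k<x_{\theta_k}$, the positive element $y=g_{\mathbb Z}(X)+4x$ of $E$ satisfies $y_{\theta_k}\ge2^k$. So the functional $y\mapsto\sum_m\Pi y(m)$ is not zero on $E$. It vanishes on $E_0$, hence it does not vanish at $x$.

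*Step 4: $\sum_{m\ge0}m^p\,\Pi x(m)<\infty$ for every $p$.*

Let $h$ equal $2^k$ on each $[2^k,\frac32 2^k]$ and be linear in between, with $h(0)=0$. It is Lipschitz, and $\chi(h(X))=1/\sqrt2$. By (3.3), $\Pi(h(X))(m)=1$ for $m\ge0$.

For $0\le y\in E$, the sequence $e=\sqrt2\,\chi(Vy)\,h(X)-Vy$ belongs to $E$ by (3.2). For $m\ge0$ we have $\Pi e(m)-\Pi e(m+1)=\Pi y(m+1)$. Since $\Pi e\in\ell^1$,
$$\Pi e(m)=\sum_{l>m}\Pi y(l)\qquad(m\ge0).$$
Starting with $y=x$ and repeating with $|e|$ in place of $y$, we see that all iterated tail sums of $(\Pi x(m))_{m\ge0}$ are finite. This is the assertion.

*Step 5: for every $p\geq1$, the numbers $M_k=\sum_{j\prec\theta_k}x_j|\theta_k-j|^p$ are finite, and $\lim_{\mathcal U}2^{-k}M_k<\infty$.*

Put $P(j,k)=\{i:j\preceq i\prec\theta_k\}$, a set of $|\theta_k-j|$ points. If $N$ is null, the map $y\mapsto1_NVy$ preserves $E$ by Step 1. So $Y=V(1_NV)^px$ lies in $VE$. Expanding the sums shows that, for $n\in I_k$,
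$$p!\,Y_n\ge M_k(N):=\sum_{j\prec\theta_k}x_j\,|N\cap P(j,k)|^p.$$
By (3.2) and (3.4),
$$M_k(N_K)<\infty\quad\text{and}\quad\lim_{k\to\mathcal U}2^{-k}M_k(N_K)<\infty\qquad(K\in\mathcal U).\tag{3.5}$$

Suppose some $M_k$ is infinite. Then $\varepsilon=-1$ and $\sum j^px_j=\infty$. Cut the indices into consecutive finite intervals $Q$, each a union of sets $I_l$, with $\sum_{j\in Q}x_j(j-\min Q)^p\ge1$. Either the odd-numbered or the even-numbered intervals have a union of the form $N_K$ with $K\in\mathcal U$. Then $M_k(N_K)=\infty$, contrary to (3.5). So all $M_k$ are finite.

For $l<k$ put
$$b(k,l)=\sum_{j\prec\theta_k}x_j\,|\theta_k-j|^{p-1}\,|I_l\cap P(j,k)|,$$
with $b(k,l)=M_k=0$ if $I_k$ is empty. Then $\sum_{l<k}b(k,l)=M_k$. There is a colouring $c$ of $\mathbb Z$ with $2p$ colours such that
$$\sum_{l<k,\ c(l)=c(k)}b(k,l)\le\frac{M_k}{2p}\qquad(k\in\mathbb Z).$$
To obtain it, colour $[-L,\infty)$ from left to right, giving each $k$ the colour of least total weight $b(k,\cdot)$ among the points already coloured. Then take a pointwise cluster point as $L\to\infty$.

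Let $K$ be the colour class belonging to $\mathcal U$. Apply the inequality $(d-d')^p\ge d^p-p\,d^{p-1}d'$ with $d=|P(j,k)|$ and $d'=|P(j,k)\setminus N_K|$. It gives $M_k(N_K)\ge M_k/2$ for $k\in K$, and (3.5) completes Step 5.

To conclude, choose $m_0$ with $\Pi x(m_0)>0$. Only countably many limits along $\mathcal U$ are now involved, namely the $\Pi x(m)$ and those of Step 5. Choose distinct $k_1,k_2,\dots$ along which all of them are ordinary limits, and put $n_i=\theta_{k_i}+\varepsilon m_0$. Step 5, together with the finiteness of $\Pi x$, gives the first part of (3.1). Step 4 gives the second. $\square$

## Section 4. Examples with a prescribed number of traces

We now apply Lemma 3.3 inside the Banach ideal $L^{2,\infty}(H)$, whose norm is $\|A\|_{2,\infty}=\sup_nn^{-1/2}\sigma_n(A)$. A *$p$-Banach ideal* is an ideal with a complete $p$-norm such that $\|XAY\|_{\mathcal J}\le\|X\|\,\|A\|_{\mathcal J}\,\|Y\|$. Since $B(H)$ has cardinality $\mathfrak c$, no codimension can exceed $\mathfrak c$.

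**4.1 Theorem.** *For every cardinal $\kappa\le\mathfrak c$ there is an ideal $\mathcal J\subset L^{2,\infty}(H)$, all of whose traces are singular, with*
$$\dim\mathcal J/[\mathcal J,B(H)]=\kappa.$$
*If $\kappa$ is finite, the traces on $\mathcal J$ are spanned by $\kappa$ positive ones, and $\mathcal J$ can be taken $p$-Banach for any given $p\in(0,1)$.*

*Proof.* Fix $p\in(0,1)$. Take $\varepsilon=1$, $w_n=2^{n/2}$ and $B=\{y:y=O(w)\}$. This is the space corresponding to $L^{2,\infty}(H)$, and $VB\subset B$.

Choose an almost disjoint family $(\Lambda_i)_{i\in I}$ of infinite sets of perfect squares, with $|I|=\kappa$, and free ultrafilters $\mathcal U_i\ni\Lambda_i$. Then $\pi_iy(m)=O(2^{m/2})$ for $y\in B$. Put
$$G=\Big\{a:\ \sup_{m\in\mathbb Z}2^{-m/2}|a_m|<\infty,\ \ \sum_{m\in\mathbb Z}2^{(1-p)m}|a_m|^p<\infty\Big\}\subset\ell^1(\mathbb Z).$$
For $a\in G$ and $b_m=\sum_{l\ge m}|a_l|$ we have
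$$\sum_m2^{(1-p)m}b_m^p\le\sum_l|a_l|^p\sum_{m\le l}2^{(1-p)m}<\infty.$$
Now $\hat a\le b$, and $|Va|\le b$ if $a$ has sum zero. Both $\hat a$ and $Va$ are $O(2^{m/2})$. So Lemma 3.3 applies, and gives a space $E$ and hence an ideal $\mathcal J$.

Consider the map $y\mapsto(\varphi_i(y))_i$ from $E$ to $\bigoplus_I\mathbb R$. Since $y=(1-S_+)Vy$, Lemma 3.3 shows that its kernel is $(1-S_+)E=E_0$. The gaps between squares tend to infinity and the $\Lambda_i$ are almost disjoint, so
$$\pi_j(w1_{\Lambda_i})(m)=\delta_{ij}\delta_{m0}.$$
Hence the map is onto. By Theorem 3.1, the codimension is $\kappa$ and all traces are singular. The positive trace corresponding to $\varphi_i$ is
$$\tau_i(A)=\lim_{L\to\infty}\ \lim_{n\to\mathcal U_i}2^{-n/2}\sigma_{2^{n+L}}(A),\qquad A\in\mathcal J^+.$$

Let $\kappa$ be finite, so that the $\tau_i$ span all traces. For $A\in L^{2,\infty}(H)$ put
$$\rho_i(A)=\sup_L\ \lim_{n\to\mathcal U_i}2^{-(1-p/2)n}\sum_{j<2^{n+L}}\mu_j(A)^p.$$
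By Rotfel'd's inequality (see [FK]), $A\mapsto\sum_{j\le N}\mu_j(A)^p$ is subadditive. So for fixed $L$ the limit is subadditive and at most $C_L\|A\|_{2,\infty}^p$, hence continuous. Thus $\rho_i$ is subadditive and lower semicontinuous on $L^{2,\infty}(H)$.

Monotonicity and concavity give
$$\tfrac12\,2^{(1-p)(l+1)}x_{l+1}(A)^p\le\sum_{2^l\le j<2^{l+1}}\mu_j(A)^p\le2^{(1-p)l}x_l(A)^p.$$
After normalization, the blocks with $l<n-L'$ contribute $O(2^{-(1-p/2)L'})$, uniformly in $n$. It follows that $\rho_i(A)$ is comparable to $\sum_m2^{(1-p)m}\big(\pi_ix(A)(m)\big)^p$. Hence $\mathcal J$ is the set of $A\in L^{2,\infty}(H)$ for which
$$\|A\|_{\mathcal J}^p=\|A\|_{2,\infty}^p+\sum_i\rho_i(A)$$
is finite. This is an ideal $p$-norm. A Cauchy sequence for it converges in $L^{2,\infty}(H)$, and then in $\mathcal J$ by lower semicontinuity. $\square$

The restriction $p<1$ cannot be dropped. The following argument is standard Fredholm theory; the idea of studying traces through the spectrum of the shift is Pietsch's [P3].

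**4.2 Proposition.** *If $\mathcal J$ is a Banach ideal, then $\dim\mathcal J/[\mathcal J,B(H)]$ is zero or uncountable.*

*Proof.* The space $D(E)$ is closed in $\mathcal J$, so $E$ is a Banach space for $\|y\|=\|Dy\|_{\mathcal J}$. The operator $DS_+y$ is a sum of two operators with the singular values of $\frac12Dy$. Hence $\|S_+\|\le1$.

Suppose that the range of $1-S_+$ has at most countable codimension. By Baire's theorem, its sum with some finite dimensional subspace is non-meagre. By the open mapping theorem, that sum is $E$. So the injective operator $1-S_+$ is Fredholm. It is the limit of the invertible operators $\lambda-S_+$ as $\lambda\downarrow1$, so its index is zero and it is onto. $\square$
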